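# Constructing Pseudorandom Generators for Polynomials over Fields of Nearly Quadratic Size and Any Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pseudorandom generators for $n$-variate polynomials of degree $d$ over $\mathbb F_q$. For general $d$, the optimal seed length $O(d\log n+\log q)$ was known only when $q$ is at least about $d^4$. Even then, either $q$ had to grow polynomially with $n$ (Derksen and Viola [DV22]), or the characteristic had to be $\Omega(d^2)$ (Dwivedi, Guo and Volk [DGV24]; Cohen and Goldgraber [CG26]).

Starting from the faithful homomorphisms of Chatterjee and Saptharishi [CS18], we remove the assumption on the characteristic and go below $d^4$. For constant error, we obtain the optimal seed length over every field with $q\ge Cd^3$. For any fixed $\eta>0$, we also obtain it over every field with $q\ge C(d^{2+\eta}+(\log n)^\eta)$.

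## 1 Introduction

Low-degree polynomials over a finite field are among the most basic statistical tests. Fooling linear polynomials is the problem of constructing small-bias spaces, and fooling higher degrees is closely tied to correlation bounds and to identity testing.

**Definition 1.1 (Pseudorandom generators).** A map $G:S\to\mathbb F_q^n$ *fools degree $d$ with error $\varepsilon$* if, for every $f\in\mathbb F_q[x_1,\dots,x_n]$ of degree at most $d$, the distributions of $f\circ G$ and $f$ on uniform inputs are within statistical distance $\varepsilon$. Its *seed length* is $\log|S|$. It is *explicit* if it can be evaluated in time polynomial in $n$, $d$ and the seed length.

Seed length $\Omega(d\log(n/d)+\log q)$ is necessary (see [ABK08, DGV24]), so $O(d\log n+\log q)$ is customarily called optimal. Following Bogdanov and Viola [BV10] and Lovett [Lov09], Viola [Vio09] showed that a sum of $d$ small-bias generators fools degree $d$ over any field. The resulting seed length is $O(d\log n+d2^d\log(q/\varepsilon))$, which is useful only when $d<\log n$.

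#### Generators over large fields

Bogdanov [Bog05] showed that the exponential dependence on $d$ can be avoided when the field is large. The question since then has been which fields admit the optimal seed length. The table lists the known results for constant error, omitting constant factors.

| Reference | Seed length | Field size | Characteristic |
|---|---|---|---|
| [Bog05] with [GX14] | $d^4\log n+\log q$ | $d^6$ | any |
| [DV22] | $d\log n\cdot\log(d\log n)+\log q$ | $(d\log n)^4$ | any |
| [DV22] | $d\log(dn)+\log q$ | $d^4n^{0.001}$ | any |
| [DGV24] | optimal | $d2^d$ | $\Omega(d^2)$ |
| [CG26] | optimal | $\widetilde O(d^4)$ | $\Omega(d^2)$ |
| This paper | optimal | $d^3$ | any |
| This paper | optimal | $d^{2+\eta}+(\log n)^\eta$ | any |

The earlier results face two obstacles. The condition on the characteristic comes from a factorisation criterion that uses first-order derivatives. The exponent $4$ comes from applying Weil's bound to each level set of a polynomial separately. Our first theorem overcomes both.

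**Theorem 1.2.** *Let $0<\varepsilon\le1$, and let $q\ge25(d+2)^3/\varepsilon^2$ be a prime power. For every $n$, there is an explicit generator that fools degree $d$ on $\mathbb F_q^n$ with error $\varepsilon$ and seed length $O(d\log n+\log q)$.*

The description of this generator includes one extension field $\mathbb F_Q$ of $\mathbb F_q$. It can be constructed deterministically in time polynomial in $\log Q$ and the characteristic [Sho90].

Our second theorem works over fields of nearly quadratic size. It also allows errors far below $q^{-1/2}$.

**Theorem 1.3.** *For every $\eta>0$ there is a constant $C$ with the following property. Let $q\ge Cd^{2+\eta}$ be a prime power and let $1\le t\le q$ be an integer. For every $n$, there is an explicit generator that fools degree $d$ on $\mathbb F_q^n$ with error $q^{-t}\log n$ and seed length at most $Ctd\log(nq)$.*

**Corollary 1.4.** *For all constants $\eta,\varepsilon>0$ there is a constant $C$ with the following property. If*
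$$q\ge C\cdot\min\{d^3,\ d^{2+\eta}+(\log n)^\eta\},$$
*then there is an explicit generator that fools degree $d$ on $\mathbb F_q^n$ with error $\varepsilon$ and seed length $O(d\log n+\log q)$.*

Theorem 1.3 is derived from a general statement about sums of independent copies of a polynomial map.

**Theorem 1.5.** *Let $\mathbf g=(g_1,\dots,g_n)$ be linearly independent polynomials of degree at most $e$ in $m$ variables over $\mathbb F_q$. Put $D=d(e+1)$ and suppose $q\ge4(D+2)^2$. For all integers $c\ge1$ and $K\ge16cd$, the map*
$$\Phi_K(\mathbf y,\mathbf s_1,\dots,\mathbf s_K)=\sum_{i=1}^K y_i\,\mathbf g(\mathbf s_i),\qquad y_i\in\mathbb F_q,\ \mathbf s_i\in\mathbb F_q^m,$$
*fools degree $d$ with error at most $10q\,\big((D+2)/\sqrt q\big)^c$.*

#### Comparison with the analysis of [Vio09]

Viola's theorem applies to all fields and all small-bias distributions, but it turns bias $\beta$ into error about $\beta^{1/2^{d-1}}$. Theorem 1.5 needs a large field and an algebraic generator. In return, the loss in the exponent is linear in $d$.

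#### Faithful homomorphisms

A substitution is *faithful* for a set of polynomials if it preserves their algebraic rank. The first-order test for this, the Jacobian criterion, also fails in small characteristic.

Chatterjee and Saptharishi [CS18] instead used a criterion of Pandey, Saxena and Sinhababu [PSS18], which reads a truncated Taylor expansion. They showed that a Vandermonde-type substitution $x_l\mapsto a_ly_0+\sum_i s^{iw_l}y_i$ preserves this finite amount of data. Their argument needs the weights $w_l$ to isolate the low-degree monomials, and the auxiliary data in the criterion to be free of $s$.

Their application was identity testing. We use the same idea to preserve the distribution of the values of a polynomial.

### 1.1 Proof overview

**Step 1: Pass to large extensions.** Suppose two polynomials of degree $D$ have zero densities that agree up to $O(Q^{-c/2})$ over all extensions $\mathbb F_Q$, with an arbitrary implied constant. We show that over $\mathbb F_q$ they agree up to about $D^{c-1}q^{-c/2}$, however many variables they have. Applied to $f(\mathbf x)-f(\mathbf x')$, this shows that indecomposable polynomials are equidistributed once $q\gg d^3$.

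**Step 2: Preserve indecomposability.** As in [DV22, DGV24], Theorem 1.2 now reduces to finding substitutions that keep a polynomial indecomposable. Here we follow [CS18]. If the substituted polynomial equals $u(H)$, then $u$ lies in a short list that does not depend on the last parameter of the substitution. For each $u$ in the list, the Taylor expansion of $u^{-1}\circ f$ contains an obstruction of degree at most $d$. Isolating weights preserve this obstruction.

**Step 3: Preserve more terms.** To go below $d^3$, we show that $\Phi_K$ preserves the first $c$ cohomology groups attached to an exponential sum. The role of the Taylor criterion is played by a vanishing lemma: the $j$-th group only sees terms that involve at most $8dj$ of the variables $y_i$. We prove it in every characteristic with Dwork's $p$-adic operator. The symmetry among the $K$ summands then gives Theorem 1.5.

**Step 4: Recurse.** Theorem 1.5 shows that a random matrix of rank $O(cd)$ fools degree $d$. Such a matrix is linear in each of its factors, so we can derandomise the factors separately without raising the degree.

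Several of these tools are borrowed. The Betti number induction in Step 1 is due to Katz [Kat01]. The $p$-adic estimate in Step 3 is of the kind used for the Ax–Katz theorem and its cohomological refinements [AS87, EK05]. The symmetry argument is modelled on representation stability [CE17, GL19]. Symmetric sums of monomials were used as generators in [DV22], and low-rank matrices were used as hitting set generators in [AF22].

#### Structure of the paper

Section 2 states the results that we quote. Section 3 carries out Step 1, and Section 4 carries out Steps 2 and 3. The generators are assembled in Section 5.

## 2 Preliminaries

### 2.1 Notations

- We assume $n\ge2$ and $d\ge1$, and write $q=p^a$ with $p$ prime. Logarithms are to base $2$, and $\overline{\mathbb F}$ is an algebraic closure of $\mathbb F_q$.
- For $P\in\mathbb F_q[z_1,\dots,z_M]$, we write $\delta_r(P)$ for the fraction of points of $\mathbb F_{q^r}^M$ at which $P$ vanishes.
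- The notation $O_*(\cdot)$ refers to $r\to\infty$. Its constant may depend on everything except $r$.

### 2.2 Isolating weight assignments

Positive integers $w_1,\dots,w_n$ are *isolating for degree $d$* if the substitution $x_l\mapsto s^{w_l}$ sends distinct monomials of degree at most $d$ to distinct powers of $s$. Such weights are a standard tool in identity testing [KS01].

**Lemma 2.1.** *Isolating weights for degree $d$ with $\log\max_l w_l=O(d\log n)$ can be computed in time $\mathrm{poly}(n,d)$.*

*Proof.* If $n<d$, take $w_l=(d+1)^{l-1}$. Otherwise choose a prime $P\in(n,2n]$ and put
$$w_l=\sum_{k=0}^d(l^k\bmod P)\,(dP)^k.$$
A sum of at most $d$ weights has no carries in base $dP$. It therefore determines the number of summands and the first $d$ power sums of their indices modulo $P$. As $P>n\ge d$, Newton's identities determine the multiset of indices. ∎

### 2.3 Indecomposable polynomials

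A polynomial is *decomposable* if it equals $u(h)$ for polynomials $u,h$ over $\overline{\mathbb F}$, where $u$ is univariate of degree at least $2$. We use three facts about polynomials in $M\ge2$ variables. All hold in every characteristic.

1. Every nonconstant $f$ over $\mathbb F_q$ equals $u(f_0)$, where $u$ and $f_0$ are defined over $\mathbb F_q$ and $f_0$ is indecomposable [BDN09, Section 4].
2. If $f$ is indecomposable, then $f-b$ is irreducible over $\overline{\mathbb F}$ for all but finitely many $b\in\overline{\mathbb F}$. This is the Bertini–Krull theorem; see [BDN09].
3. An absolutely irreducible polynomial of degree at most $d$ over $\mathbb F_Q$ vanishes on a $Q^{-1}+O_{M,d}(Q^{-3/2})$ fraction of $\mathbb F_Q^M$ [LW54].

### 2.4 Some $\ell$-adic preliminaries

The proof of Lemma 3.1 uses $\mathbb Q_\ell$-cohomology of varieties over $\overline{\mathbb F}$, where $\ell\neq p$. Besides the trace formula, Poincaré duality and Artin vanishing, we need the following.

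- **(L1)** For $X$ defined over $\mathbb F_q$, the Frobenius eigenvalues on $H^i_c(X)$ have absolute value at most $q^{i/2}$ [Del80].
- **(L2)** Let $U\subseteq\mathbb A^k$ be a nonempty affine open set, and let $H$ be a general affine hyperplane. Then $H^i(U)\to H^i(U\cap H)$ is injective for $i\le k-1$. This is part of Deligne's weak Lefschetz theorem [Kat93, Corollary 3.4.1].
- **(L3)** The zero set $X\subseteq\mathbb A^k$ of a polynomial of degree at most $D$ satisfies $|\chi_c(X)|\le2(D+2)^k$. This is due to Adolphson and Sperber [AS88]; see also [Kat01].

### 2.5 Dwork cohomology

Let $\mathbb Z_q$ be the unramified extension of $\mathbb Z_p$ with residue field $\mathbb F_q$. Let $\mathbb K=\mathbb Q_q(\pi)$, where $\pi^{p-1}=-p$, and normalise its valuation by $v(p)=1$. Let $\sigma$ be the Frobenius automorphism of $\mathbb Q_q$, extended by $\sigma(\pi)=\pi$. Fix an embedding $\overline{\mathbb K}\subseteq\mathbb C$.

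We write a $j$-form in the variables $z_1,\dots,z_N$ as
$$\omega=\sum_{\alpha,I}c_{\alpha,I}\,\mathbf z^\alpha\,\mathrm{dlog}\,\mathbf z_I,\qquad \mathrm{dlog}\,\mathbf z_I=\bigwedge_{i\in I}\frac{\mathrm dz_i}{z_i}.$$
Here $c_{\alpha,I}\in\mathbb K$, $\alpha\in\mathbb N^N$, $|I|=j$, and $\alpha_i>0$ for all $i\in I$, so the form has no poles. A term *involves* $z_i$ if $\alpha_i>0$. The form is *overconvergent* if $v(c_{\alpha,I})-\tau|\alpha|$ is bounded below for some $\tau>0$.

For $F\in\mathbb Z_q[\mathbf z]$, let $\mathcal C(F)$ be the complex of overconvergent forms with differential
$$\nabla\omega=\mathrm d\omega+\pi\,\mathrm dF\wedge\omega,$$
and let $H^j(F)$ be its cohomology. A polynomial map $\Phi$ over $\mathbb Z_q$ gives a map of complexes $\Phi^*:\mathcal C(F)\to\mathcal C(F\circ\Phi)$.

Suppose $F(\mathbf 0)=0$. Then $\nabla=e^{-\pi F}\circ\mathrm d\circ e^{\pi F}$ on formal power series. Define $\varphi=e^{-\pi F}\circ\mathrm{Fr}^*\circ e^{\pi F}$, where $\mathrm{Fr}$ raises every variable to the power $q$.

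The pair $(H^j(F),\varphi)$ is the rigid cohomology of affine space with coefficients in the Dwork isocrystal of $F\bmod p$ [Ber84]. This isocrystal has weight $0$ and slope $0$. The following facts are known.

- **(D1)** The operator $\varphi$ preserves $\mathcal C(F)$. Each $H^j(F)$ is finite dimensional [Ked06a]. Every eigenvalue $\lambda$ of $\varphi$ on it satisfies $|\lambda|\ge q^{j/2}$ and $v(\lambda)\ge0$ [Ked06b, Theorems 5.3.2 and 5.4.1].
- **(D2)** For a nontrivial additive character $\psi$ of $\mathbb F_p$, the trace formula [ELS93] gives
$$\mathsf{bias}_r(F):=\mathop{\mathbb E}_{\mathbf z\in\mathbb F_{q^r}^N}\psi\big(\mathrm{Tr}_{\mathbb F_{q^r}/\mathbb F_p}F(\mathbf z)\big)=\sum_j(-1)^j\,\mathrm{tr}\big(\varphi^{-r}\mid H^j(F)\big).$$
- **(D3)** If $\Phi(\mathbf 0)=\mathbf 0$, then $\Phi^*$ commutes with $\varphi$ on cohomology. This is the functoriality of rigid cohomology.
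- **(D4)** The coefficient of $X^k$ in $\exp(\pi(X-X^p))$ has valuation at least $\kappa k$, where $\kappa=(p-1)/p^2$ [Dwo62].

We also need the usual homotopy invariance.

**Lemma 2.2.**

1. *Let $Z$ be a set of variables that do not occur in $F$. The subcomplex of $\mathcal C(F)$ in which every term involves some variable of $Z$ is acyclic. So is any subcomplex of it obtained by restricting the allowed exponents $\alpha$.*
2. *Let $h_t(\mathbf z)$ be a map that is polynomial in $(t,\mathbf z)$ over $\mathbb Z_q$, and suppose $F\circ h_t$ does not depend on $t$. Then $h_0^*=h_1^*$ on $H^j(F)$.*

*Proof.* Let $\iota$ be contraction with $\sum_{z\in Z}z\,\partial_z$. It preserves exponents, and $\nabla\iota+\iota\nabla$ multiplies each term by $\sum_{z_i\in Z}\alpha_i$. Dividing by this positive integer lowers valuations by at most $\log_p|\alpha|$, which preserves overconvergence. So an automorphism of the subcomplex is null-homotopic, and the first part follows.

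For the second part, take $Z=\{t\}$. By the first part, pullback along $(t,\mathbf z)\mapsto\mathbf z$ is bijective on the cohomology of $F\circ h_t$. The restrictions to $t=0$ and $t=1$ are both inverse to it, so they agree. ∎

## 3 From Large Extensions to the Ground Field

In this section we turn asymptotic estimates into explicit ones. None of the resulting bounds depends on the number of variables.

**Lemma 3.1.** *Let $P\in\mathbb F_q[z_1,\dots,z_M]$ be nonconstant of degree at most $D$. There are multisets $B_1,\dots,B_M$ of complex numbers such that*
$$\delta_r(P)=\sum_{j\ge1}(-1)^{j+1}\sum_{\beta\in B_j}\beta^r\qquad\text{for all }r\ge1.$$
*Moreover $|B_j|\le4(D+2)^j$, and every $\beta\in B_j$ satisfies $|\beta|\le q^{-(j+1)/2}$.*

*Proof.* Let $X$ be the zero set of $P$ and let $U$ be its complement. The compactly supported cohomology of $\mathbb A^M$ lives only in degree $2M$. Hence $H_c^{2M-1-j}(X)\cong H_c^{2M-j}(U)$ for $j\ge1$. The latter is dual to $H^j(U)$, which vanishes for $j>M$.

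Let $B_j$ consist of the Frobenius eigenvalues on $H_c^{2M-1-j}(X)$, divided by $q^M$. The trace formula and (L1) give everything except the bound on $|B_j|=\dim H^j(U)$.

Cut $U$ by successive general hyperplanes to get $U=U_M\supset\dots\supset U_0$, with $U_k$ open in $\mathbb A^k$. Put $b_k=\dim H^k(U_k)$, so $b_0=1$. By (L2), $\dim H^i(U_k)\le b_i$ for $i\le k$. By duality and (L3), $|\chi(U_k)|\le1+2(D+2)^k$. Therefore
$$b_k\le1+2(D+2)^k+\sum_{i<k}b_i.$$
If $b_i\le4(D+2)^i$ for all $i<k$, the last sum is at most $2(D+2)^k-2$. By induction $b_k\le4(D+2)^k$ for all $k$. Finally, $|B_j|\le b_j$. ∎

**Lemma 3.2 (Transfer to the ground field).** *Let $P,P'$ be polynomials over $\mathbb F_q$ of degree at most $D$, where $D\geq 1$ and $q\ge4(D+2)^2$. Let $c\ge1$ be an integer. If $\delta_r(P)-\delta_r(P')=O_*(q^{-rc/2})$, then*
$$|\delta_1(P)-\delta_1(P')|\le20(D+2)^{c-1}q^{-c/2}.$$

*Proof.* By Lemma 3.1, $\delta_r(P)-\delta_r(P')=\sum_\beta m_\beta\beta^r$, where the $\beta$ are distinct and the $m_\beta$ are integers. A constant polynomial contributes only to $\beta=1$.

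The generating function $\sum_\beta m_\beta\beta X/(1-\beta X)$ has no pole in $|X|<q^{c/2}$, by the hypothesis. So $m_\beta=0$ whenever $|\beta|>q^{-c/2}$. At $r=1$, the remaining terms from each of the two polynomials contribute at most
$$\sum_{1\le j<c}4(D+2)^jq^{-c/2}+\sum_{j\ge c}4(D+2)^jq^{-(j+1)/2}\le(6+4)(D+2)^{c-1}q^{-c/2}.\qquad∎$$

**Corollary 3.3.** *Let $f$ be an indecomposable polynomial of degree at most $d$ over $\mathbb F_q$, and let $q\ge4(d+2)^2$. The value of $f$ at a uniform point is within statistical distance $\sqrt{5(d+2)^3/q}$ of uniform.*

*Proof.* Let $Q=q^r$, and let $\mu_b$ be the probability that $f=b$ over $\mathbb F_Q$. Put $P=f(\mathbf x)-f(\mathbf x')$. Then
$$\delta_r(P)-Q^{-1}=\sum_{b\in\mathbb F_Q}(\mu_b-Q^{-1})^2.$$
By Section 2.3, all but $O_*(1)$ of the summands are $O_*(Q^{-3})$. The others are $O_*(Q^{-2})$, since $\mu_b\le d/Q$. So the sum is $O_*(Q^{-2})$.

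Apply Lemma 3.2 with $c=4$ and $P'=z_1$. For $r=1$, the sum is then at most $20(d+2)^3/q^2$. The Cauchy–Schwarz inequality finishes the proof. ∎

## 4 Construction of Distribution-Preserving Maps

### 4.1 Recipe for preserving indecomposability

Fix weights that are isolating for degree $d$. Put $W=\max_l w_l$ and $\mathbf v(s)=(s^{w_1},\dots,s^{w_n})$. If $h\in\overline{\mathbb F}[\mathbf x]$ is nonzero and has degree $k\le d$, then $h(\mathbf v(s))$ is nonzero and has at most $kW$ roots.

**Lemma 4.1.** *Let $f$ be indecomposable of degree at most $d$. Let $s_0,s_1,s_2$ be independent uniform elements of an extension $\mathbb F_Q$ of $\mathbb F_q$. Then*
$$F(y_1,y_2)=f\big(\mathbf v(s_0)+y_1\mathbf v(s_1)+y_2\mathbf v(s_2)\big)$$
*is decomposable with probability at most $(2^d+1)dW/Q$.*

*Proof.* Write $\mathbf v_i=\mathbf v(s_i)$ and $R(y)=F(y,0)$. As $f$ is not a $p$-th power, one of its partial derivatives is nonzero. Choosing $s_0$ and then $s_1$, we see that
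$$R'(0)=\sum_l(\partial_lf)(\mathbf v_0)\,s_1^{w_l}$$
vanishes with probability at most $(d-1)W/Q+W/Q=dW/Q$. Fix $s_0,s_1$ with $R'(0)\ne0$.

*The outer polynomial comes from a list that is free of $s_2$.* Suppose $F=u(H)$ with $\deg u\ge2$. Since $R'(0)\neq0$, an affine change of $H$ lets us assume that $H(0,0)=0$ and $\partial_{y_1}H(0,0)=1$. Then $u(0)=f(\mathbf v_0)$ and $u'(0)\ne0$.

The polynomial $H(y,0)$ divides the nonzero polynomial $R(y)-R(0)$, and its scale has been fixed. So there are at most $2^d$ possibilities for it. Each determines $u$, through $R=u(H(y,0))$. Hence $u$ lies in a list of at most $2^d$ polynomials that depends only on $f$, $s_0$ and $s_1$.

*Each member of the list has a low-degree obstruction.* Fix such a $u$, of degree $k\ge2$. As $u'(0)\ne0$, there is a unique power series $h\in\overline{\mathbb F}[[\mathbf x]]$ with
$$h(\mathbf 0)=0\qquad\text{and}\qquad u(h)=f(\mathbf v_0+\mathbf x).$$
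We claim that some homogeneous component $h_j$ with $d/k<j\le d$ is nonzero. Otherwise, let $\tilde h$ be the part of $h$ of degree at most $d/k$. Then $u(\tilde h)$ and $f(\mathbf v_0+\mathbf x)$ agree modulo $\langle\mathbf x\rangle^{d+1}$. Both have degree at most $d$, so they are equal. This contradicts the indecomposability of $f$.

Now suppose $F=u(H)$ with $H(0,0)=0$. By uniqueness of the power series solution, $H=h(y_1\mathbf v_1+y_2\mathbf v_2)$. Since $\deg H\le d/k$, the coefficient of $y_2^j$ in $H$ vanishes. That is, $h_j(\mathbf v(s_2))=0$, which happens with probability at most $dW/Q$. A union bound over the list completes the proof. ∎

### 4.2 Recipe for preserving cohomology

Let $F\in\mathbb Z_q[\mathbf u,\mathbf x]$ have no constant term and have degree at most $d$ in $\mathbf x=(x_1,\dots,x_n)$. The variables $\mathbf u$ are parameters, and their degree is unrestricted.

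Let $\mathbf g$ be an $n$-tuple of $m$-variate polynomials over $\mathbb Z_q$. Assume there are points $\mathbf b_1,\dots,\mathbf b_n\in\mathbb Z_q^m$ such that $\mathbf g(\mathbf b_1),\dots,\mathbf g(\mathbf b_n)$ is a basis of $\mathbb Z_q^n$. Define
$$\Phi_K(\mathbf u,\mathbf y,\mathbf s_1,\dots,\mathbf s_K)=\Big(\mathbf u,\ \sum_{i=1}^Ky_i\,\mathbf g(\mathbf s_i)\Big),\qquad F_K=F\circ\Phi_K.$$
We call $(y_i,\mathbf s_i)$ the $i$-th *block*. The group $S_K$ acts on $\mathcal C(F_K)$ by permuting the blocks. Our goal is the following lemma.

**Lemma 4.2 (Recipe for preserving cohomology).** *If $K\ge8d(2j+1)$, then $\Phi_K^*:H^j(F)\to H^j(F_K)$ is bijective.*

We first show that terms involving many variables do not contribute to cohomology of low degree.

**Lemma 4.3 (Vanishing).** *Let $G\in\mathbb Z_q[y_1,\dots,y_K,\mathbf z']$ have no constant term and have degree at most $d$ in $\mathbf y$. Let $\mathcal R\subseteq\mathcal C(G)$ be the subcomplex in which every term involves all of $y_1,\dots,y_K$. If $K>8dj$, then $H^j(\mathcal R)=0$.*

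*Proof.* We show that $\varphi$ has integral eigenvalues on $H^j(\mathcal R)$, while a left inverse of $\varphi$ is $p$-adically contracting. Write $\mathbf z=(\mathbf y,\mathbf z')$.

*Integrality.* Let $\mathcal R_k(G)$ be the subcomplex in which every term involves $y_1,\dots,y_k$. Restriction to $y_k=0$ gives an exact sequence of complexes, compatible with $\varphi$:
$$0\to\mathcal R_k(G)\to\mathcal R_{k-1}(G)\to\mathcal R_{k-1}(G|_{y_k=0})\to0.$$
By (D1) and induction on $k$, the space $H^j(\mathcal R)$ is finite dimensional, and the eigenvalues of $\varphi$ on it have nonnegative valuation. Its characteristic polynomial $X^h+c_1X^{h-1}+\dots+c_h$ therefore satisfies $v(c_i)\ge0$ for all $i$.

*Dwork's operator.* Define a linear operator $U$ termwise by
$$U(\mathbf z^\alpha\,\mathrm{dlog}\,\mathbf z_I)=\begin{cases}p^{-|I|}\,\mathbf z^{\alpha/p}\,\mathrm{dlog}\,\mathbf z_I&\text{if $p$ divides every }\alpha_i,\\0&\text{otherwise.}\end{cases}$$
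It commutes with $\mathrm d$, and $U^a\circ\mathrm{Fr}^*$ is the identity. Let $\sigma$ act on coefficients, and put
$$\Psi_1=e^{-\pi G}\circ\sigma^{-1}U\circ e^{\pi G}=\sigma^{-1}U\circ E,\qquad E=\exp\big(\pi G(\mathbf z)-\pi G^\sigma(\mathbf z^p)\big).$$
Then $\Psi=\Psi_1^a$ is $\mathbb K$-linear, commutes with $\nabla$, and satisfies $\Psi\varphi=1$. Both $U$ and multiplication by $E$ preserve the property that every term involves every $y_i$.

*Bounding $E$.* Choose $D\ge\max(1,\deg G)$. Let $|\alpha|_{\mathbf y}$ be the degree of $\mathbf z^\alpha$ in $\mathbf y$. For $0<\tau\le1$, set
$$\rho(\alpha)=\kappa\Big(\frac{|\alpha|_{\mathbf y}}{2d}+\frac{|\alpha|}{2D}\Big),\qquad \nu_\tau(\omega)=\inf_{\alpha,I}\big(v(c_{\alpha,I})-\tau\rho(\alpha)\big).$$
Every term $b\,\mathbf z^\alpha$ of $G$ has $\rho(\alpha)\le\kappa$. Writing $X=\mathbf z^\alpha$, this term contributes to $E$ the factor
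$$\exp\big(\pi(bX-b^pX^p)\big)\cdot\exp\big(\pi(b^p-\sigma(b))X^p\big).$$
In each of these two series, the coefficient of $X^k$ has valuation at least $\kappa k$. For the first series this is (D4). For the second it follows from $v(b^p-\sigma(b))\ge1$, $v(\pi^i/i!)\ge0$ and $p\kappa\le1$. Hence $\nu_\tau(E)\ge0$ for all $\tau\le1$.

*Contraction.* Let $\omega\in\mathcal R$ be a form of degree at most $j$. By overconvergence, $\nu_\tau(\omega)>-\infty$ for some $\tau$. Every coefficient of $\Psi_1\omega$ with exponent $\alpha$ has valuation at least
$$\nu_\tau(\omega)+p\tau\rho(\alpha)-j.$$
So $\Psi_1$ preserves $\mathcal R$, and each application lets us replace $\tau$ by $\min(1,p\tau)$. After finitely many applications we may take $\tau=1$.

Every exponent that occurs in $\mathcal R$ has $\rho(\alpha)\ge\kappa K/2d$. Also $(p-1)\kappa\ge1/4$. With $\tau=1$, the estimate above gives
$$\nu_1(\Psi_1\omega)\ge\nu_1(\omega)+\frac K{8d}-j.$$
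The gain $K/8d-j$ is positive, so $\nu_1(\Psi^k\omega)\to\infty$ as $k\to\infty$.

*Conclusion.* Put $T=c_1\Psi+\dots+c_h\Psi^h$. On forms of degree at most $j$ in $\mathcal R$, the series $\sum_k(-T)^k$ converges and is inverse to $1+T$. By the Cayley–Hamilton theorem and $\Psi\varphi=1$, the operator $1+T$ is zero on $H^j(\mathcal R)$.

So every closed $j$-form $\omega\in\mathcal R$ satisfies $(1+T)\omega=\nabla\xi$ for some $\xi\in\mathcal R$. Write $\xi=(1+T)\xi'$. Then $(1+T)(\omega-\nabla\xi')=0$, and hence $\omega=\nabla\xi'$. ∎

**Corollary 4.4.** *Let $J\subseteq\{1,\dots,K\}$. Let $\mathcal R_J\subseteq\mathcal C(F_K)$ be the subcomplex in which every term involves some variable from each block in $J$. If $|J|>8dj$, then $H^j(\mathcal R_J)=0$.*

*Proof.* Filter $\mathcal R_J$ by the number of $i\in J$ for which a term involves $y_i$. The associated graded complex is a direct sum over $J'\subseteq J$. In the summand for $J'$, each term involves $y_i$ for all $i\in J'$. For $i\in J\setminus J'$, it involves a variable of $\mathbf s_i$ but not $y_i$. The differential is that of $F_K$ with $y_i=0$ for all $i\in J\setminus J'$.

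If $i\in J\setminus J'$, this polynomial does not depend on $\mathbf s_i$. So the summands with $J'\ne J$ are acyclic, by Lemma 2.2. The summand with $J'=J$ has no cohomology in degree $j$, by Lemma 4.3. ∎

We can now prove the recipe. Since $\mathbb K$ has characteristic zero, representations of finite groups over it are semisimple, and taking invariants commutes with cohomology.

*Proof of Lemma 4.2.* Put $K_0=8dj$. For $L\ge K$, let $\Gamma_L\subseteq S_L$ be the subgroup that fixes each of the first $K_0$ blocks. We prove three claims.

**Claim 4.5.** *Every irreducible $S_K$-constituent of $H^j(F_K)$ has a nonzero $\Gamma_K$-invariant vector.*

*Proof.* Filter $\mathcal C(F_K)$ by the number of blocks that a term involves. The $k$-th graded piece is a direct sum over the sets $J$ of $k$ blocks. The summand for $J$ is a copy of $\mathcal R_{\{1,\dots,k\}}\subseteq\mathcal C(F_k)$, and permutations of the blocks outside $J$ act trivially on it.

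For $k>K_0$, this piece has no cohomology in degree $j$, by Corollary 4.4. For $k\le K_0$, its cohomology is generated under $S_K$ by the summand $J=\{1,\dots,k\}$, on which $\Gamma_K$ acts trivially. Every constituent of $H^j(F_K)$ is a quotient of the cohomology of one of these pieces. It is therefore generated by $\Gamma_K$-invariant vectors. ∎

Let $\theta$ be the map that appends $n$ zero blocks to $K$ given blocks, so that $\Phi_{K+n}\circ\theta=\Phi_K$.

**Claim 4.6.** *The map $\theta^*:H^j(F_{K+n})^{\Gamma_{K+n}}\to H^j(F_K)^{\Gamma_K}$ is bijective.*

*Proof.* Let $L>K$ and $J=\{K_0+1,\dots,L\}$. Setting the last block to zero gives a sequence
$$0\to\mathcal R_J^{\Gamma_L}\to\mathcal C(F_L)^{\Gamma_L}\to\mathcal C(F_{L-1})^{\Gamma_{L-1}}\to0.$$
To see that it is exact, split an invariant form according to which blocks of $J$ its terms involve. The form is freely determined by one $S_k$-invariant component for each $0\le k\le|J|$, namely the component that involves exactly the first $k$ blocks of $J$. Restriction discards the component with $k=|J|$ and keeps all the others.

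Since $|J|>K-K_0\ge8d(j+1)$, Corollary 4.4 gives $H^j(\mathcal R_J)=H^{j+1}(\mathcal R_J)=0$. So restriction is bijective on $H^j$ of the invariants. Apply this for $L=K+1,\dots,K+n$. ∎

Let $\lambda_1,\dots,\lambda_n$ be the linear forms over $\mathbb Z_q$ with $\mathbf x=\sum_l\lambda_l(\mathbf x)\,\mathbf g(\mathbf b_l)$. Define a map $\zeta(\mathbf u,\mathbf x)$ that keeps $\mathbf u$, sets the first $K$ blocks to zero, and sets block $K+l$ to $(\lambda_l(\mathbf x),\mathbf b_l)$. Then $\Phi_{K+n}\circ\zeta$ is the identity.

**Claim 4.7.** *On $H^j(F_{K+n})$ we have $\theta^*=\Phi_K^*\,\zeta^*$.*

*Proof.* Write $\mathbf x=\sum_{i\le K}y_i\,\mathbf g(\mathbf s_i)$. Consider the following three homotopies, each of which keeps $\mathbf u$ fixed.

| | Block $i\le K$ | Block $K+l$ |
|---|---|---|
| First | $(y_i,\ \mathbf s_i)$ | $(0,\ t\mathbf b_l)$ |
| Second | $((1-t)y_i,\ \mathbf s_i)$ | $(t\lambda_l(\mathbf x),\ \mathbf b_l)$ |
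| Third | $(0,\ (1-t)\mathbf s_i)$ | $(\lambda_l(\mathbf x),\ \mathbf b_l)$ |

Taken in order, they lead from $\theta$ to $\zeta\circ\Phi_K$. Composing any of them with $\Phi_{K+n}$ gives $(\mathbf u,\mathbf x)$, which does not depend on $t$. The claim follows from Lemma 2.2. ∎

The map $\Phi_{K+n}^*$ is injective, because $\zeta^*$ is a left inverse. Its image consists of $S_{K+n}$-invariant classes. By Claim 4.6, $\Phi_K^*=\theta^*\Phi_{K+n}^*$ is injective too.

By Claims 4.6 and 4.7, the image of $\Phi_K^*$ contains $H^j(F_K)^{\Gamma_K}$. So the cokernel of $\Phi_K^*$ is a representation of $S_K$ with no nonzero $\Gamma_K$-invariant vector. By Claim 4.5, it is zero. This proves Lemma 4.2. ∎

**Corollary 4.8.** *If $K\ge16cd$, then $\mathsf{bias}_r(F_K)-\mathsf{bias}_r(F)=O_*(q^{-rc/2})$.*

*Proof.* Expand both terms using (D2). The traces with $j<c$ cancel, by Lemma 4.2 and (D3). Those with $j\ge c$ are $O_*(q^{-rc/2})$, by (D1). ∎

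## 5 Explicit generators

### 5.1 Fields of cubic size

*Proof of Theorem 1.2.* Take the weights of Lemma 2.1. Let $Q$ be the least power of $q$ with $Q\ge q(2^d+1)dW$, and let $\mathrm{Tr}$ be the trace from $\mathbb F_Q$ to $\mathbb F_q$. The generator is
$$G(\mathbf s,\mathbf y)_l=\mathrm{Tr}\big(y_0s_0^{w_l}+y_1s_1^{w_l}+y_2s_2^{w_l}\big),\qquad \mathbf s,\mathbf y\in\mathbb F_Q^3.$$
It is explicit, and its seed length is $6\log Q=O(d\log n+\log q)$.

Every nonconstant $f$ is a function of an indecomposable polynomial over $\mathbb F_q$ of no larger degree. Applying a function does not increase statistical distance. So we may assume that $f$ is indecomposable.

By Lemma 4.1, for all but a $1/q$ fraction of the choices of $\mathbf s$, the polynomial $f$ stays indecomposable on the plane $\mathbf v(s_0)+y_1\mathbf v(s_1)+y_2\mathbf v(s_2)$. Fix such an $\mathbf s$. Then $L=G(\mathbf s,\cdot)$ is $\mathbb F_q$-linear, so $f\circ L$ is a polynomial of degree at most $d$ in $3\log_qQ$ variables over $\mathbb F_q$.

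Let $\{\beta_k\}$ and $\{\beta_k^*\}$ be trace-dual bases of $\mathbb F_Q$. Then
$$\mathbf v(s_i)=\sum_k\beta_k^*\,\mathrm{Tr}\big(\beta_k\mathbf v(s_i)\big).$$
So the image of $L$, extended to $\overline{\mathbb F}$, contains the plane. A decomposition of $f\circ L$ would restrict to a decomposition on the plane. Hence $f\circ L$ is indecomposable.

By Corollary 3.3, both $f$ and $f\circ L$ are within $\sqrt{5(d+2)^3/q}$ of uniform. The total error is at most
$$2\sqrt{5(d+2)^3/q}+1/q\le5\sqrt{(d+2)^3/q}\le\varepsilon.\qquad∎$$

### 5.2 Sums of independent copies

*Proof of Theorem 1.5.* Since $e<q$, the polynomials $g_l$ are linearly independent as functions on $\mathbb F_q^m$. So some $n$ values of $\mathbf g$ form a basis of $\mathbb F_q^n$. Any lift of $\mathbf g$ to $\mathbb Z_q$ therefore satisfies the assumption of Section 4.2.

Let $f$ have degree at most $d$, and let $b\in\mathbb F_q$. Lift $u\cdot(f(\mathbf x)-b)$ to a polynomial $F$ over $\mathbb Z_q$ with the same monomials, where $u$ is a single parameter. Averaging over $u$ gives
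$$\mathsf{bias}_r(F)=\delta_r(f-b),\qquad\mathsf{bias}_r(F_K)=\delta_r(f\circ\Phi_K-b).$$
By Corollary 4.8, these differ by $O_*(q^{-rc/2})$. Both $f-b$ and $f\circ\Phi_K-b$ have degree at most $D$. So Lemma 3.2 gives, over $\mathbb F_q$,
$$\big|\Pr[f\circ\Phi_K=b]-\Pr[f=b]\big|\le20\big((D+2)/\sqrt q\big)^c.$$
The statistical distance is half the sum of these differences over all $b$. ∎

### 5.3 Fields of nearly quadratic size

*Proof of Theorem 1.3.* We may assume $\eta\le1$. Set
$$\gamma=\eta/18,\qquad m=\lceil5/\gamma\rceil,\qquad c=\lceil(t+2)/\gamma\rceil,\qquad K=16cd.$$
We have $d\le q^{1/(2+\eta)}\le q^{1/2-3\gamma}$ and $t\le q$. Taking $C$ large in terms of $\eta$, we may also assume that
$$q^\gamma\ge20,\qquad K\le q^2,\qquad d(mq^\gamma+1)+2\le q^{1/2-\gamma}.$$
Theorem 1.5 then applies to any linearly independent tuple $\mathbf g$ of degree at most $mq^\gamma$. It gives error at most $10q^{1-\gamma c}\le\varepsilon_0$, where $\varepsilon_0=q^{-t}/2$. We use it twice.

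**A generator for few variables.** There are at least $q^5$ monomials in $m$ variables with individual degrees at most $q^\gamma$. Let $\mathbf g$ consist of $q^5$ of them. This gives a generator $G_{\mathrm{base}}$ for up to $q^5$ variables, with error $\varepsilon_0$. Its seed consists of $K(m+1)$ field elements.

**A generator for matrices.** Let $\mathbf g(\mathbf a,\mathbf b)=\mathbf a\mathbf b^{\mathsf T}$, whose entries are distinct monomials of degree $2$. Let $A$ be a uniform matrix with $K$ columns, let $B$ be a uniform matrix with $K$ rows, and let $\mathbf y\in\mathbb F_q^K$ be uniform. Then $A\,\mathrm{diag}(\mathbf y)\,B$ fools degree $d$ with error $\varepsilon_0$, whatever the other two dimensions are.

**The recursion.** We define a generator $G_k$ for $Kq^k$ variables. Let $G_1$ output the first $Kq$ coordinates of $G_{\mathrm{base}}$. For $k>1$, let $G_k$ output the entries of $A\,\mathrm{diag}(\mathbf y)\,B$, where the following are chosen independently.

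- The matrix $A$ has size $Kq\times K$. Its $K^2q\le q^5$ entries come from $G_{\mathrm{base}}$.
- The vector $\mathbf y\in\mathbb F_q^K$ is uniform.
- The matrix $B$ has size $K\times q^{k-1}$. Its entries come from $G_{k-1}$.

Let $f$ have degree at most $d$. For fixed $A$ and $\mathbf y$, the polynomial $f(A\,\mathrm{diag}(\mathbf y)\,B)$ has degree at most $d$ in $B$. So replacing $B$ by a uniform matrix costs at most the error of $G_{k-1}$. In the same way, replacing $A$ by a uniform matrix costs at most $\varepsilon_0$. Replacing the product by a uniform matrix then costs at most $\varepsilon_0$. By induction, $G_k$ has error at most $2k\varepsilon_0=kq^{-t}$.

Take $k=\lceil\log_qn\rceil\le\log n$ and keep the first $n$ outputs. The error is at most $q^{-t}\log n$. The seed length is at most
$$kK(m+2)\log q=O_\eta(td\log(nq)).$$
Each output needs only one column of $B$ at each level. It can therefore be computed with $k$ matrix–vector products of dimension at most $K$, and the generator is explicit. ∎

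*Proof of Corollary 1.4.* If $q\ge25(d+2)^3/\varepsilon^2$, use Theorem 1.2. For large $C$, this covers every $q\ge Cd^3$.

Otherwise $\log q=O(\log(d+2))$ and $q\ge C(d^{2+\eta}+(\log n)^\eta)$. If $n\le d$, the identity map has seed length $n\log q=O(d\log n)$. If $n>d$, use Theorem 1.3 with $t=\lceil1/\eta\rceil+1$. The error is at most $1/q\le\varepsilon$, and the seed length is $O(d\log(nq))=O(d\log n)$. ∎

## 6 Conclusion and open problems

We have shown that substitutions of the kind used to preserve algebraic rank also preserve the distribution of a low-degree polynomial, in every characteristic. This gives optimal generators over all fields of size $Cd^3$. It also gives them over fields of size $Cd^{2+\eta}$, as long as $\log n$ is polynomially bounded in $q$. Three questions remain.

- **Can the term $(\log n)^\eta$ be removed from Corollary 1.4?**

  It matters only when $q=O(d^3)$. It arises because the errors from the $\log_qn$ levels of the recursion add up.

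- **Can Theorem 1.5 be proved with $K=O(c+d)$?**

  The linear dependence on $dj$ in Lemma 4.3 is what forces $K=\Omega(cd)$ in our proof. A bound of $O(c+d)$ would improve the seed length for small error.

- **Do $O(d)$ summands suffice when $q<d^2$?**

  Lemma 4.2 needs only that the values of $\mathbf g$ span, and it holds over small fields as well. The obstacle is Lemma 3.2, where the bounds $(D+2)^jq^{-j/2}$ must decrease with $j$. Our results say nothing about such fields, and in particular nothing about $\mathbb F_2$.

## References

[ABK08] N. Alon, I. Ben-Eliezer and M. Krivelevich. Small sample spaces cannot fool low degree polynomials. *RANDOM*, 2008.

[AF22] R. Andrews and M. A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. *STOC*, 2022.

[AS87] A. Adolphson and S. Sperber. $p$-adic estimates for exponential sums and the theorem of Chevalley–Warning. *Ann. Sci. École Norm. Sup.* 20, 1987.

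[AS88] A. Adolphson and S. Sperber. On the degree of the $L$-function associated with an exponential sum. *Compositio Math.* 68, 1988.

[BDN09] A. Bodin, P. Dèbes and S. Najib. Indecomposable polynomials and their spectrum. *Acta Arith.* 139, 2009.

[Ber84] P. Berthelot. Cohomologie rigide et théorie de Dwork: le cas des sommes exponentielles. *Astérisque* 119–120, 1984.

[Bog05] A. Bogdanov. Pseudorandom generators for low degree polynomials. *STOC*, 2005.

[BV10] A. Bogdanov and E. Viola. Pseudorandom bits for polynomials. *SIAM J. Comput.* 39, 2010.

[CE17] T. Church and J. S. Ellenberg. Homology of FI-modules. *Geom. Topol.* 21, 2017.

[CG26] G. Cohen and N. Goldgraber. Optimal PRGs for low-degree polynomials over polynomial-size fields. arXiv:2602.10030, 2026.

[CS18] P. Chatterjee and R. Saptharishi. Constructing faithful homomorphisms over fields of finite characteristic. arXiv preprint, December 2018.

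[Del80] P. Deligne. La conjecture de Weil II. *Publ. Math. IHÉS* 52, 1980.

[DGV24] A. Dwivedi, Z. Guo and B. L. Volk. Optimal pseudorandom generators for low-degree polynomials over moderately large fields. *RANDOM*, 2024.

[DV22] H. Derksen and E. Viola. Fooling polynomials using invariant theory. *FOCS*, 2022.

[Dwo62] B. Dwork. On the zeta function of a hypersurface. *Publ. Math. IHÉS* 12, 1962.

[EK05] H. Esnault and N. M. Katz. Cohomological divisibility and point count divisibility. *Compositio Math.* 141, 2005.

[ELS93] J.-Y. Étesse and B. Le Stum. Fonctions $L$ associées aux $F$-isocristaux surconvergents I. *Math. Ann.* 296, 1993.

[GL19] W. L. Gan and L. Li. Linear stable range for homology of congruence subgroups via FI-modules. *Selecta Math.* 25, 2019.

[GX14] V. Guruswami and C. Xing. Hitting sets for low-degree polynomials with optimal density. *CCC*, 2014.

[Kat93] N. M. Katz. Affine cohomological transforms, perversity, and monodromy. *J. Amer. Math. Soc.* 6, 1993.

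[Kat01] N. M. Katz. Sums of Betti numbers in arbitrary characteristic. *Finite Fields Appl.* 7, 2001.

[Ked06a] K. S. Kedlaya. Finiteness of rigid cohomology with coefficients. *Duke Math. J.* 134, 2006.

[Ked06b] K. S. Kedlaya. Fourier transforms and $p$-adic "Weil II". *Compositio Math.* 142, 2006.

[KS01] A. Klivans and D. A. Spielman. Randomness efficient identity testing of multivariate polynomials. *STOC*, 2001.

[Lov09] S. Lovett. Unconditional pseudorandom generators for low-degree polynomials. *Theory Comput.* 5, 2009.

[LW54] S. Lang and A. Weil. Number of points of varieties in finite fields. *Amer. J. Math.* 76, 1954.

[PSS18] A. Pandey, N. Saxena and A. Sinhababu. Algebraic independence over positive characteristic: new criterion and applications to locally low-algebraic-rank circuits. *Comput. Complexity* 27, 2018.

[Sho90] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.

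[Vio09] E. Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. *Comput. Complexity* 18, 2009.
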